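# Direct J/Ψ hadroproduction in $k_\perp$-factorization: color octet bounds for an arbitrary gluon distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The color-octet part of direct $J/\Psi$ hadroproduction is studied at leading order of $k_\perp$-factorization, assuming only that the unintegrated gluon distribution is non-negative. We prove lower bounds on the ratios of the $^3S_1^8$ short-distance coefficient to the $^1S_0^8$ and $^3P_J^8$ ones. They grow as $\frac{16}{45}P_\perp^2/M^2$ and $\frac{3}{80}P_\perp^2/M^2$, and both constants are optimal. At zero rapidity the $^3S_1^8$ polarization obeys the optimal bound $\lambda_\theta\ge(P_\perp^2-2M^2)/(P_\perp^2+2M^2)$. The $^3P_J^8$ polarization is $(3-R)/(R-1)$ up to explicitly bounded corrections, where $R$ is the ratio of the $^3P_J^8$ and $^1S_0^8$ coefficients. The relative smallness of $\langle O_8^{J/\Psi}(^3S_1)\rangle$, known from fits with particular gluon distributions, then follows for all of them if strong transverse polarization is absent. The $\eta_c$ yield similarly limits the $^1S_0^8$ share.

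---

Hägler, Kirschner, Schäfer, Szymanowski and Teryaev [1] have analyzed direct $J/\Psi$ production at the Tevatron in the $k_\perp$-factorization scheme. Their color-singlet (CS) term supplies about a tenth of the cross section. They fitted the remainder with the color-octet (CO) matrix elements

$$O_V=\langle O_8^{J/\Psi}(^3S_1)\rangle,\qquad O_S=\langle O_8^{J/\Psi}(^1S_0)\rangle,\qquad O_P=\langle O_8^{J/\Psi}(^3P_0)\rangle/m^2,$$

where $m$ is the charm mass. The ratio $R$ of the coefficients of $O_P$ and $O_S$ varied only from 6 to 4.5, so these two could not be separated. The fit determined $M_8=O_P+O_S/5$ and gave $O_V/M_8=0.023$ for $O_P=0$ and $0.042$ for $O_S=0$. The value of $O_V$ is about 30 times below the collinear one, from which the authors expected a much weaker transverse polarization.

The polarization of each channel was computed numerically by Yuan and Chao [2]. Kniehl, Vasin and Saleev [3] gave the unpolarized squared amplitudes in closed form, and Kniehl, Nefedov and Saleev [4] gave polarized ones. Baranov and Lipatov [5] fitted the LHC data for the whole charmonium family. The hadron-level results of all these works refer to particular unintegrated gluon distributions, and the choice matters: in Ref. [5], $O_V$ changes by a factor of six among three distributions.

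Here we derive results that hold for every gluon distribution. They are the bounds (11) and (13), the sum rule (17), and their consequences (20) and (22) for the matrix elements. To our knowledge these have not been obtained before. We keep the framework of Ref. [1], namely the lowest order in $\alpha_s$ and in the NRQCD velocity expansion [6], with heavy-quark spin symmetry. The matrix elements and the gluon distribution are taken to be non-negative, and the integrals to converge.

We begin by bringing the effective $q\bar q$ vertex to a form in which the channels can be compared point by point. We use units $M=2m=1$. The incoming gluons have momenta $q_i=x_iP_i+q_{i\perp}$ and virtualities $t_i=\mathbf q_{i\perp}^2$. The pair has momentum $P=q_1+q_2$, rapidity $y$, and transverse momentum $p=P_\perp/M$ along the $x$ axis. We write $\mu^2=1+p^2$.

At fixed $P$ the only integration variable is $\boldsymbol\Delta=\mathbf q_{1\perp}-\mathbf q_{2\perp}$. Define

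$$\begin{gathered}
T=t_1+t_2=\tfrac12(p^2+\Delta^2),\qquad D=1+T,\qquad c=2\,\mathbf q_{1\perp}\!\cdot\mathbf q_{2\perp}=p^2-T,\\
s=p\Delta_y,\qquad \tau=4t_1t_2=c^2+s^2=T^2-p^2\Delta_x^2 .
\end{gathered}\tag{1}$$

Note that $\mu^2=D+c$ and $T^2=c^2+p^2\Delta^2$. The gluon polarization vectors $n_i\propto P_i$ are normalized by $n_i\cdot P=1$. In the Collins–Soper rest frame of the pair,

$$n_{1,2}=(1;\,-p/\mu,\,0,\,\pm1/\mu),\qquad d\equiv q_1-q_2=(-p\Delta_x;\ \mu\Delta_x,\ \Delta_y,\ \mu).$$

For quark and antiquark momenta $P/2\pm r$, the vertex [7] is proportional to $\bar u\,(\{t^a,t^b\}\Gamma_++[t^a,t^b]\Gamma_-)\,v$. Here $\Gamma_+=\Gamma_{12}+\Gamma_{21}$ and $\Gamma_-=\Gamma_{12}-\Gamma_{21}+2\hat C$, with

$$\begin{gathered}
\Gamma_{12}=\frac{\hat n_1(\hat r-\hat d/2+m)\hat n_2}{(r-d/2)^2-m^2},\qquad
\Gamma_{21}=\frac{\hat n_2(\hat r+\hat d/2+m)\hat n_1}{(r+d/2)^2-m^2},\\
C=(n_1\cdot n_2)(d+t_1n_1-t_2n_2)+2(n_2-n_1).
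\end{gathered}\tag{2}$$

The Reggeon-Reggeon-gluon vertex $C$ has $C^0=0$ and $\mathbf C=(2/\mu^2)(\Delta_x/\mu,\ \Delta_y,\ T/\mu-\mu)$.

We expand to first order in $\mathbf r$, following the method of Ref. [8]. In the Dirac representation $u=(\xi,\ \boldsymbol\sigma\!\cdot\!\mathbf r\,\xi)$ and $v=(-\boldsymbol\sigma\!\cdot\!\mathbf r\,\eta,\ \eta)$. Omitting $\xi^\dagger\ldots\eta$, one has for any four-vector $k$

$$\begin{aligned}
\bar u\,\hat n_1\hat k\hat n_2\,v&=-\boldsymbol\sigma\cdot\mathbf K+\big[\,i\,\mathbf n_1\cdot(\mathbf k\times\mathbf n_2)-2\,\mathbf W\cdot(\mathbf r\times\boldsymbol\sigma)\big],\\
m\,\bar u\,\hat n_1\hat n_2\,v&=-2\,\boldsymbol\sigma\cdot\mathbf r/\mu^2+\big[\tfrac12\boldsymbol\sigma\cdot(\mathbf n_1-\mathbf n_2)+i\,(\mathbf n_1\times\mathbf n_2)\cdot\mathbf r\big],
\end{aligned}\tag{3}$$

where

$$K=(n_1\cdot k)n_2+(n_2\cdot k)n_1-(n_1\cdot n_2)k,\qquad \mathbf W=(\mathbf n_1-\mathbf n_2)\times\mathbf k-k^0\,\mathbf n_1\times\mathbf n_2 .$$

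The square brackets change sign under $n_1\leftrightarrow n_2$. The sum and the difference of the two numerators in (2) are therefore

$$N_+=\frac{2}{\mu^2}\big[-is+2p^2\sigma_xr_x-2\sigma_zr_z+2\,\boldsymbol\omega\cdot(\mathbf r\times\boldsymbol\sigma)\big],\qquad N_-=\frac{2}{\mu^2}\,\boldsymbol\sigma\cdot\mathbf U,$$

with $\boldsymbol\omega=(-\mu\Delta_y,\Delta_x,0)$ and $\mathbf U=(-\mu\Delta_x,-\Delta_y,\mu)$. The denominators are $-D/2\pm\mathbf r\cdot\mathbf d$, so the two quark diagrams contribute $-(2/D)[N_\pm+2(\mathbf r\cdot\mathbf d)N_\mp/D]$ to $\bar u\Gamma_\pm v$. Adding the $C$ term, we obtain

$$\bar u\Gamma_+v=\frac{4}{\mu^2D}\Big(is-B_{ij}\frac{\sigma_ir_j}{m}\Big),\qquad
\bar u\Gamma_-v=-\frac{4}{\mu^2D}\Big(\boldsymbol\sigma\cdot\mathbf V-is\,\frac{\mathbf r\cdot\mathbf d}{mD}\Big),\tag{4}$$

where

$$\mathbf V=\begin{pmatrix}-c\Delta_x/\mu\\ T\Delta_y\\ -cT/\mu\end{pmatrix},\qquad
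B=\frac1D\begin{pmatrix}(1+\mu^2)c+\mu^2\Delta_y^2&-\mu\Delta_x\Delta_y&-c\Delta_x\\ -\mu\Delta_x\Delta_y&-\Delta_y^2&\mu T\Delta_y\\ c\Delta_x&-\mu T\Delta_y&c\end{pmatrix}.\tag{5}$$

The four terms in (4) create the $^1S_0$, $^3P_J$, $^3S_1$ and $^1P_1$ states. All vanish when either $\mathbf q_{i\perp}$ vanishes, as gauge invariance requires.

The color sums give weights $5/3$ and $3$ to the symmetric and antisymmetric octets, and $8/9$ to the singlet. By spin symmetry a triplet pair passes its spin to the $J/\Psi$, while its orbital index is summed over [9]. The CO cross section for a $J/\Psi$ with polarization vector $\mathbf e$ is thus

$$\frac{d\sigma(\mathbf e)}{dy\,d^2P_\perp}=\int d^2\Delta\;w\,\Big[\frac{s^2}{3}\,O_S+\sum_j|e_i^*B_{ij}|^2\,O_P+\frac35\,|\mathbf e^*\!\cdot\mathbf V|^2\,O_V\Big].\tag{6}$$

The weight $w\propto\alpha_s^2\,{\cal F}(x_1,q_{1\perp}){\cal F}(x_2,q_{2\perp})/(\tau D^2)$ contains the unintegrated gluon distributions and is common to all channels. We use only $w\ge0$. Any choice of scales or cutoffs is therefore covered, provided it is the same in all channels.

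The sum over polarizations is $\sigma_SO_S+\sigma_PO_P+\sigma_VO_V$, with $\sigma_n=\int d^2\Delta\,w\,h_n$ and $R=\sigma_P/\sigma_S$. From (1) and (5),

$$h_S=s^2,\qquad h_V=\frac35\mathbf V^2=\frac{3\tau\,(T^2+\Delta^2)}{5\mu^2}.\tag{7}$$

In $h_P=\sum B_{ij}^2$ we substitute $\Delta_x^2=p^2-2c-\Delta_y^2$ and find

$$D^2h_P=s^4+2s^2(c^2+\mu^2D)+c^2(\mu^4+4D).\tag{8}$$

With $\mu^2=D+c$ this becomes a sum of squares,

$$h_P=\beta^2+2s^2+\frac{4c^2}{D},\qquad \beta=c+\frac{\tau}{D}=\frac{\mu^2c+s^2}{D}.\tag{9}$$

In particular, $R\ge2$ always. The trace and the antisymmetric part of $B$ give the $J=0$ and $J=1$ portions of $h_P$,

$$h_{J=0}=\frac13\Big(\beta+\frac{2c}{D}\Big)^2,\qquad h_{J=1}=2s^2+\frac{2(c^2\Delta^2-\mu^2s^2)}{D^2}.\tag{10}$$

The unpolarized expressions (7)–(10) are equivalent to Eqs. (27) and (28) of Ref. [3], which checks (5).

Any linear inequality between the integrands carries over to the cross sections. Conversely, let the two gluon distributions be concentrated on thin rings of radii $\sqrt{t_1}$ and $\sqrt{t_2}$. Then $w$ is concentrated at two points $(\Delta_x,\pm\Delta_y)$, and all integrands used below are even in $\Delta_y$. A ratio of cross sections can therefore approach any value taken by the ratio of the integrands. This is the sense in which we call a bound optimal.

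Our first result concerns the yields. For $p\ge1$ and every gluon distribution,

$$\begin{aligned}
\sigma_V&\ge\kappa_S\,\sigma_S,&\qquad \kappa_S&=\frac{p^2}{\mu^2}\Big(\frac{16}{45}\,p^2+\frac{3}{20}\Big),\\
\sigma_V&\ge\kappa_P\,\sigma_P,&\qquad \kappa_P&=\frac{3p^4}{80\mu^2}\,\frac{1}{1+(p^2+2)^{-2}}.
\end{aligned}\tag{11}$$

To prove this, fix $\Delta^2$, and hence $T$, $D$ and $c$. As functions of $s^2\in[0,p^2\Delta^2]$, $h_S$ and $h_V$ are affine and $h_P$ is convex. It therefore suffices to check $\kappa_nh_n\le h_V$ at the two endpoints, $\Delta_y=0$ and $\Delta_x=0$.

For $\Delta_y=0$ we have $h_S=0$ and

$$\frac{h_V}{h_P}=\frac{3D^2(T^2+\Delta^2)}{5\mu^2(\mu^4+4D)}.$$

This increases with $\Delta^2$. Its minimum is at $\boldsymbol\Delta=0$, which also lies on the line $\Delta_x=0$.

On that line put $\Delta^2=p^2\nu$. Then $T=p^2(1+\nu)/2$, $\tau=T^2$, and

$$\begin{gathered}
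h_S=p^4\nu,\qquad h_P=\Big(p^2-\frac TD\Big)^2+2p^4\nu+\frac{p^4(1-\nu)^2}{D},\\
h_V=\frac{3}{80\mu^2}\big[p^8(1+\nu)^4+4p^6\nu(1+\nu)^2\big].
\end{gathered}\tag{12}$$

The first bound follows from $(1+\nu)^4\ge\frac{256}{27}\nu$ and $(1+\nu)^2\ge1$.

For the second, let $h_0=p^4[1+(p^2+2)^{-2}]$ be the value of $h_P$ at $\nu=0$. For $p\ge1$ the first term of $h_P$ decreases with $\nu$. The third term is at most $(1+\nu)^2$ times its value at $\nu=0$. Hence

$$h_P\le h_0\big[(1+\nu)^2+2\nu\big]\le h_0(1+\nu)^4\le h_V/\kappa_P,$$

which completes the proof of (11).

Equality holds in the second bound at $\nu=0$, so $\kappa_P$ is optimal at every $p\ge1$. At $\nu=1/3$ the ratio $h_V/h_S$ equals $\kappa_S$ with $3/20$ replaced by $4/15$, so the constant $16/45$ is optimal too. The flatter slope of the $^3S_1^8$ term observed in Ref. [1] thus cannot be avoided at large $P_\perp$ by another choice of gluon distribution.

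We next ask whether the gluon virtualities can depolarize the $^3S_1^8$ channel. A longitudinal fraction $f$ corresponds to $\lambda_\theta=(1-3f)/(1+f)$. The helicity axis is opposite to the total hadron momentum, which is proportional to $e^{-y}\mathbf n_1+e^{y}\mathbf n_2$. It therefore points along $(p,0,\rho)$, with $\rho=\tanh y$. Setting $\zeta=\Delta_x/T$, we get from (5) and (7)

$$\frac{(\mathbf e\cdot\mathbf V)^2}{\mathbf V^2}=\frac{c^2}{\tau}\,\frac{(p\zeta+\rho)^2}{(p^2+\rho^2)(1+\Delta^2/T^2)}\le\frac{(p|\zeta|+|\rho|)^2}{(p^2+\rho^2)(1+\zeta^2)}.$$

The equality agrees with the first formula in Eq. (13) of Ref. [4]. The last expression increases with $|\zeta|$ as long as $|\rho\zeta|\le p$, and (1) implies $|\zeta|\le1/p$. For $p\ge1$ the longitudinal fraction of this channel therefore satisfies

$$f_V\le\ell=\frac{p^2(1+|\rho|)^2}{\mu^2(p^2+\rho^2)},\qquad\text{so that}\qquad
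\lambda_\theta(^3S_1^8)\ge\frac{P_\perp^2-2M^2}{P_\perp^2+2M^2}\quad\text{at }y=0.\tag{13}$$

The bound is approached for $\Delta_y=0$ and $\Delta_x\to\pm p$, so it is optimal. It is the finite-$P_\perp$ counterpart, for off-shell gluons, of the fragmentation argument of Cho and Wise [10].

From now on we quantize along the $x$ axis. This defines the perpendicular helicity frame [11], which coincides with the helicity frame at $y=0$. In this frame $\ell=1/\mu^2$ at every rapidity.

The polarization of the $^3P_J^8$ channel does depend on the gluon distribution, but at large $P_\perp$ essentially through $R$ alone. Its transverse weight $h_P^T$ is the sum of the squares in the last two rows of $B$:

$$D^2h_P^T=\Delta_y^2\,(\mu^2\Delta^2-s^2+2\mu^2T^2)+c^2(1+\Delta_x^2).$$

Using $\Delta^2+2T^2=2TD-p^2$ and $\mu^2T=p^2D-c$, we rewrite this as

$$h_P^T=2s^2-\frac{s^2}{p^2}\,\frac{E}{D^2}+\frac{c^2}{D^2}(1+\Delta_x^2),\qquad E=2cD+\mu^2p^2+s^2.\tag{14}$$

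Since $c\ge-D$, we have $E\ge-2D^2$. On the other side, $\mu^2p^2+s^2\le p^2(1+2T)\le2p^2D$ and $c+p^2\le3T$. Thus

$$-2\le E/D^2\le6.\tag{15}$$

Moreover, $|s|\le D$ and (9) give $\mu^2|c|/D\le|\beta|+|s|$. By the Cauchy–Schwarz inequality,

$$\frac{c^2}{D^2}\le\frac{3(\beta^2+2s^2)}{2\mu^4}\le\frac{3h_P}{2\mu^4}.\tag{16}$$

Integrating (14), we obtain for every gluon distribution the sum rule

$$\frac2R\Big(1-\frac{3}{p^2}\Big)\le\frac{\sigma_P^T}{\sigma_P}\le\frac2R\Big(1+\frac1{p^2}\Big)+\frac{3\langle1+\Delta_x^2\rangle}{2\mu^4},\tag{17}$$

where the average is taken with the weight $wh_P$. Suppose that the mean gluon virtuality is of order $P_\perp^2$, so that $\langle\Delta^2\rangle=O(p^2)$. Then

$$\lambda_\theta(^3P_J^8)=\frac{3-R}{R-1}+O(M^2/P_\perp^2).\tag{18}$$

The values $R=6$ and $4.5$ of Ref. [1] give $-0.60$ and $-0.43$. The numerical integration in Ref. [2] gave $-0.63$ at 5 GeV and $-0.38$ at 20 GeV. At the lower momentum the agreement is better than (17) guarantees.

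Under the same condition on $\langle\Delta^2\rangle$, the ratio $R$ can be bounded by an observable. Equations (9), (10) and (16), together with $D\ge\mu^2/2$, show that

$$\sigma_{J=0}=\tfrac13(\sigma_P-2\sigma_S),\qquad\sigma_{J=1}=2\sigma_S,\qquad\sigma_{J=2}=\tfrac23(\sigma_P-2\sigma_S),\tag{19}$$

each up to $O(\sigma_P/p^2)$. With a common radial wave function, the CS yields of the $\chi_{cJ}$ are proportional to $\sigma_J$. The CO term adds to $\chi_{c1}$ and $\chi_{c2}$ in the ratio $3:5$. If the direct yields satisfy $\sigma(\chi_{c2})\le\sigma(\chi_{c1})$, it follows that $\sigma_{J=2}\le\sigma_{J=1}$, and hence $R\le5+O(p^{-2})$.

We now combine these results into a bound on the matrix elements, taking $p^2\ge3$ and $O_V>0$. The table below lists three cases, each with a pair of numbers $\kappa$ and $L$. In each case (11) gives

$$z\equiv\frac{\sigma_SO_S+\sigma_PO_P}{\sigma_VO_V}\le\frac{M_8}{\kappa\,O_V}.$$

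In the first row this uses $\kappa_S>5\kappa_P$. In the other two the numerator is at most $5\sigma_SM_8$.

The number $L$ bounds the longitudinal fraction of the $^1S_0^8$ and $^3P_J^8$ terms together. This is immediate in the first and third rows, and follows from the left inequality of (17) in the second. The longitudinal fraction $f$ of the whole CO cross section is then at most $(\ell+Lz)/(1+z)$, which increases with $z$ because $L>\ell$. Hence

$$f\le\frac{\ell\,\kappa\,O_V+L\,M_8}{\kappa\,O_V+M_8},\qquad\text{or, for }f>\ell,\qquad\frac{O_V}{M_8}\le\frac1\kappa\,\frac{L-f}{f-\ell}.\tag{20}$$

CMS finds that the prompt $J/\Psi$ polarization levels off near $\lambda_\theta=0.3$, for $P_\perp$ up to and beyond $30M$ [12]. In that region the two helicity frames are practically the same. The polarization of the CO part is not measured separately, so we evaluate (20) under two hypotheses for it, $\lambda_\theta\le0.3$ and $\lambda_\theta\le0.5$. The second allows a third of the prompt sample to come from other, unpolarized sources. At $p=30$ one has $\kappa_S=319.8$, $\kappa_P=33.7$ and $\ell=1/901$. The upper limits, rounded upward, are:

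| case | $\kappa$ | $L$ | $O_V/M_8$ if $\lambda_\theta\le0.3$ | $O_V/M_8$ if $\lambda_\theta\le0.5$ |
|---|---|---|---|---|
| general | $\kappa_P$ | $1$ | 0.12 | 0.18 |
| $R\le5$ | $\kappa_S/5$ | $\frac35+\frac{6}{5p^2}$ | 0.029 | 0.051 |
| $O_P=0$ | $\kappa_S/5$ | $\frac13$ | 0.009 | 0.022 |

Each row is optimal up to corrections of order $p^{-2}$. The first is saturated by $O_S=0$ and $\boldsymbol\Delta=0$. The other two are saturated at $\Delta_x=0$, $\nu=1/3$, where $R$ tends to 5 from below, with $O_S=0$ and $O_P=0$ respectively.

The collinear fits referred to in Ref. [1] correspond to $O_V/M_8$ of order one. Under either hypothesis such a value is impossible in this framework, whatever the gluon distribution. For $R\le5$ the limit is as small as the values fitted in Ref. [1], although no $P_\perp$ spectrum has been used.

The first bound in (11) also separates $O_S$ from $O_P$. We use the idea, applied in collinear factorization in Refs. [13] and in $k_\perp$-factorization in Ref. [5], of comparing with the $\eta_c$. Spin symmetry gives $\langle O_8^{\eta_c}(^3S_1)\rangle=O_S$ and $\langle O_1^{\eta_c}(^1S_0)\rangle=O_1/3$, where $O_1=\langle O_1^{J/\Psi}(^3S_1)\rangle$. By the color weights above, the singlet $^1S_0$ coefficient is $\frac{8}{15}\sigma_S$. All other contributions to the $\eta_c$ yield, including feed-down, are non-negative. Therefore

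$$\sigma(\eta_c)\ge\tfrac{8}{45}\sigma_SO_1+\sigma_VO_S\ge\sigma_S\big(\tfrac{8}{45}O_1+\kappa_SO_S\big).\tag{21}$$

In terms of the prompt ratio $r_\eta=\sigma(\eta_c)/\sigma(J/\Psi)$, the share of the direct $^1S_0^8$ channel in the prompt $J/\Psi$ yield satisfies

$$\frac{\sigma_SO_S}{\sigma(J/\Psi)}\le\frac{r_\eta\,O_S}{\frac{8}{45}O_1+\kappa_SO_S}\le\frac{r_\eta}{\kappa_S}\simeq\frac{45}{16}\,\frac{M^2}{P_\perp^2}\,r_\eta .\tag{22}$$

The last bound contains neither a gluon distribution nor a matrix element. The $^1S_0^8$ channel can keep a finite share at large $P_\perp$ only if $r_\eta$ grows at least as $P_\perp^2$. Since $\kappa_S$ increases with $p$, the inequalities also hold for a $P_\perp$ bin, with $\kappa_S$ taken at its lower edge.

LHCb measures $r_\eta=1.32\pm0.21$ for $5<P_\perp<20$ GeV, with errors added in quadrature [14]. We take $M=3.1$ GeV, so that $\kappa_S>0.77$, and $O_1=1.16\ {\rm GeV}^3$ as in Ref. [5]. The fit of Ref. [1] with $O_P=0$ has $O_S=0.07\ {\rm GeV}^3$, and (22) limits its $^1S_0^8$ share to $0.36\pm0.06$. The limit is unchanged at this accuracy when the $^3S_1^8$ term of that fit is added, since $\sigma_VO_V\le(O_V/O_S)\,\sigma(\eta_c)$.

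With feed-down of about one third [12] and a CS term of the size found in Ref. [1], the octet channels have to supply about $0.6$. This solution is thus disfavored for every gluon distribution. The quoted error is experimental only and does not include the breaking of spin symmetry.

We conclude that the smallness of $O_V/M_8$ found in Ref. [1] is required for any gluon distribution, as long as the CO polarization at large $P_\perp$ is moderate. A small $O_V$ can, however, only postpone the transverse polarization. For any $O_V>0$, Eq. (20) gives

$$1-\lambda_\theta\le4\Big(\ell+\frac{M_8}{\kappa_PO_V}\Big)\simeq\frac{M^2}{P_\perp^2}\Big(4+\frac{320}{3}\,\frac{M_8}{O_V}\Big).\tag{23}$$

Wherever $r_\eta\ll\kappa_S$, Eqs. (13) and (22) leave the $^3P_J^8$ channel as the only sizable CO source of longitudinal $J/\Psi$'s at large $P_\perp$.

Let us note the limits of these statements. They are exact for the leading-order cross section (6), and they say nothing new about the size of the CS term. At the momenta used in the table, fragmentation logarithms are known to reduce the $^3S_1^8$ yield [4]. If they multiply $\sigma_V$ by a factor $k<1$, the limits in the table weaken by $1/k$. Beyond leading order the subtracted $^3P_J^8$ coefficient can also be negative and cancel part of the transverse $^3S_1^8$ yield. Our limits therefore do not apply to the matrix elements of NLO collinear analyses [15]. The NLO impact factors recently completed for the $S$-wave states [16] are one ingredient for extending the bounds.

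We close by comparing with the closest earlier calculations. Yuan and Chao [2] favored $^1S_0^8$ dominance, which by (22) requires a rapidly rising $\eta_c/J/\Psi$ ratio. Kniehl, Nefedov and Saleev [4] found with one gluon distribution that the $\psi(2S)$ polarization problem persists. Equation (23) applies to the $\psi(2S)$ as well, and shows that no other distribution removes the rise of $\lambda_\theta$. Their Eq. (12) adds the $^3P_J^8$ states incoherently, whereas (17) includes the interference between different $J$ required by spin symmetry [9]. Baranov and Lipatov [5] obtained $O_S=0$ for each of their three distributions, in line with (22). They depolarize the $J/\Psi$ through a different model of the soft transitions, which lies outside (6). By (13), the off-shell gluons alone could not have depolarized the $^3S_1^8$ channel.
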